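\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\bar\partial}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
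\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dolbeault--Hochster Theory at Arbitrary Rank\\
and the Length of the Fr\"olicher Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Dolbeault groups and all Fr\"olicher differentials of
every LVMB manifold, and more generally of every compact complex manifold
with a maximal torus action. The Dolbeault groups are given by a twisted
Hochster formula. This removes the hypotheses of minimal stability,
polytopality and full rank from a theorem of Katzarkov, Lee, Lupercio and
Meersseman.

Put $\delta=h^{1,0}+h^{0,1}-b_1$. The differential $d_r$ vanishes for
$r>\delta$ and for $r>\max(1,\dim X-3)$. Both bounds are attained, the
first by minimally stable polytopal LVM manifolds and the second by simply
connected torus bundles over toric threefolds. In particular, a published
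assertion of degeneration at $E_2$ is false. Over a product of two curves,
the same method gives a compact complex manifold of dimension $r+1$ with
$d_r\neq0$, for every $r\geq2$. No smaller dimension is possible.

Finally, the curvature rank determines the Hodge numbers over a simple
three-polytope exactly when the polytope is a prism or arises from the
tetrahedron by cutting off vertices.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 32Q55; Secondary 13F55, 14M25, 57S12.

\smallskip
\noindent\textbf{Keywords.}
LVMB manifold, maximal torus action, Hochster formula, Fr\"olicher
spectral sequence, principal torus bundle.

\tableofcontents

\section{Introduction}

The Fr\"olicher spectral sequence of a compact complex manifold runs from
Dolbeault to de Rham cohomology. The amount it cancels in degree one is
\[
 \delta=h^{1,0}+h^{0,1}-b_1 .
\]
For minimally stable polytopal LVM manifolds, Katzarkov, Lee, Lupercio and
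Meersseman identified this number with the corank of a curvature map.
Their main theorem says that $\delta=0$ is equivalent both to a Hochster
formula for the Dolbeault groups and to degeneration at $E_1$
\cite[Theorems~13.11 and~13.13]{KLLM}.

What takes the place of these two conclusions when $\delta>0$? We answer
this with no assumption of stability, polytopality or rank. Our manifolds
are the compact quotients
\[
 X=U_K/\exp\fh,
\]
where $U_K\subset\C^n$ is the complement of the coordinate arrangement of
a simplicial $(d-1)$-sphere $K$, and $\fh\subset\C^n$ is a complex
subspace (Definition~\ref{def:datum}). They include all LVM and LVMB
manifolds and all compact complex manifolds with a maximal torus action.
The first $N$ coordinates are \emph{visible}, that is, indexed by the
vertices of $K$. We write $\dim X=d+m$.

\subsection{The formula at arbitrary rank}

Let $\fk=\fh\cap\C^N$, and let $\ell_1,\ldots,\ell_N$ be the visible
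coordinates restricted to $\fk$. On
\begin{equation}\label{eq:twisted}
 \mathscr C^{p,a}(K,\fk)=\bigoplus_{i\geq0}\ \bigoplus_{|I|=p-i}
 \widetilde C^{a-i-1}(K_I)\otimes\Sym^i\fk^\vee
\end{equation}
consider the differential $\dd-\sum_j\ell_j\iota_j$. Here $\dd$ is the
simplicial coboundary and $\iota_j$ is a signed restriction from the
induced subcomplex $K_I$ to $K_{I\setminus j}$. Denote the cohomology by
$\cH^{p,a}(K,\fk)$. Then
\begin{equation}\label{eq:main}
 H^q(X,\Omega_X^p)\cong\bigoplus_{i,s}
 \cH^{p-i,q-s}(K,\fk)\otimes\Lambda^i\C^\varepsilon\otimes\Lambda^s\C^m,
\end{equation}
where $\varepsilon$ is the nullity of the holomorphic curvature map
(Theorem~\ref{thm:formula}). A minimally stable LVM manifold of full rank
has $\fk=0$ and $\varepsilon=0$, and \eqref{eq:main} is then the formula
of \cite{KLLM}. We derive \eqref{eq:main} from a finite model which
carries both $\partial$ and $\db$ (Theorem~\ref{thm:model}). Such a model
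was asked for in \cite[Section~1.5]{KLLM}.

\subsection{The last nonzero differential}

The model identifies the Fr\"olicher spectral sequence with that of a
filtered Koszul complex. We obtain
\begin{equation}\label{eq:bounds}
 d_1=0\iff\delta=0,\qquad
 d_r=0\quad\text{if }r>\delta\ \text{ or }\ r>\max(1,\dim X-3),
\end{equation}
and $E_2=E_\infty$ whenever $d\leq2$ (Theorem~\ref{thm:bounds}).

None of these bounds can be lowered. For all $r\geq1$ and $d\geq3$ there
is a minimally stable polytopal LVM manifold with $\delta=r$ and
$d_r\neq0$ (Theorem~\ref{thm:LVM}). For every $r\geq1$ there is a simply
connected manifold of dimension $r+3$ in our class with $d_r\neq0$
(Theorem~\ref{thm:toric}).

For an arbitrary compact complex manifold, $d_r\neq0$ forces
$\dim X\geq r+1$. Replacing the toric base by a product of curves, we
attain this bound for every $r\geq2$ (Theorem~\ref{thm:curves}).

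\subsection{Fixed rank over three-polytopes}

In \cite{KLLM} the curvature rank is shown to determine the Hodge numbers
over polygons, the triangular prism and the cube. The other simple
three-polytopes are left open. We prove that the rank suffices precisely
for the prisms and for the polytopes obtained from a tetrahedron by
repeatedly cutting off vertices. Over every other simple three-polytope,
the Hodge numbers jump in a holomorphic family with $\delta=1$ throughout
(Theorem~\ref{thm:rigid}).

\subsection{Earlier work}

The manifolds were introduced in \cite{LV,Meersseman,Bosio}, described by
fans in \cite{Battisti,PU}, and placed among maximal torus actions in
\cite{Ishida}. Models for $\db$ are due to Panov--Ustinovsky for torus
bundles \cite{PU}, following H\"ofer \cite{Hofer}, to Ishida--Kasuya in
the transversely K\"ahler case \cite{IK}, and to Krutowski--Panov for
complex moment-angle manifolds \cite{KP}. See also \cite{Thiella}. Where
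those models apply, \eqref{eq:main} can also be deduced from them by the
algebra of Section~\ref{sec:formula}. Our proof is independent of them,
covers the whole class, and retains $\partial$.

The vanishing of nonzero weights by a halfspace argument comes from toric
geometry \cite{Danilov} and is used in \cite[Part~III]{KLLM}. Related
models with two differentials for toric manifolds appear in \cite{PSZ}.
The complex \eqref{eq:twisted} is a Cartan model. Its operators $\iota_j$
were studied by Amelotte--Briggs \cite{AB}, and their sum by
Limonchenko--Panov--Song--Stanley \cite{LPSS}.

Pittie found $d_2\neq0$ on a compact Lie group by Koszul methods
\cite{Pittie}. Bigalke and Rollenske obtained $d_r\neq0$ in dimension
$4r-2$ \cite{BR}, the smallest dimension we know in the literature for
general $r$. The chains of relations in our examples are modelled on
theirs. Kasuya and Stelzig gave simply connected examples \cite{KS}.
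Bigalke and Rollenske expected maximal non-degeneracy to occur in every
dimension, even among nilmanifolds. Realizing it is also one of the
construction problems of \cite{StelzigLin}.

Corollary~5.8(b) of \cite{PU}, quoted in \cite{KLLM}, asserts that
$E_2=E_\infty$ for moment-angle manifolds over smooth toric varieties.
Example~\ref{ex:PU} is a counterexample. The Dolbeault calculations of
those two papers are unaffected.

\subsection{Organization and remaining questions}

Part~I proves the model and \eqref{eq:main}. Part~II proves
\eqref{eq:bounds} and constructs the extremal manifolds. Part~III treats
three-polytopes.

Our comparison with the de Rham complex is additive, and we do not treat
the tangent sheaf. The manifolds of Theorem~\ref{thm:toric} are torus
quotients of moment-angle manifolds. We have not determined the least
dimension of an LVM manifold with $d_r\neq0$. In dimension $r+1$ we
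realize $d_r\colon E_r^{0,r}\to E_r^{r,1}$, but not
$d_r\colon E_r^{0,r-1}\to E_r^{r,0}$, and our examples are not
nilmanifolds.

\subsection{Notation}

Coefficients are complex, and $\widetilde H^{-1}(K_\varnothing)=\C$.
Smooth forms are denoted by $\Omega(X)$. The face ring $\C[K]$ is a
quotient of $S=\C[v_1,\ldots,v_N]$, and $\C[\sigma]$ is the polynomial
ring on a face $\sigma$. For a graded algebra $M$ and a linear map
$E\to M^1$, the Koszul complex is $\Kos(E;M)=M\otimes\Lambda E$. The
summand $M^a\otimes\Lambda^iE$ has bidegree $(p,a)=(a+i,a)$.

\part{The finite model and the Hochster formula}

\section{Quotient data and the defect}

Let $K$ be a simplicial complex on $[n]$ with vertex set $[N]$. The
remaining labels are called ghosts. Put
$U_\sigma=\{z\in\C^n:z_j\neq0\text{ for }j\notin\sigma\}$ and
$U_K=\bigcup_{\sigma\in K}U_\sigma$. For a complex subspace
$\fh\subset\C^n$, let $\fr=\operatorname{Re}\fh$, and let $a_j$ be the
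image of the $j$th basis vector in $\R^n/\fr\cong\R^d$.

\begin{definition}\label{def:datum}
The pair $(K,\fh)$ is a \emph{quotient datum} if the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item The group $\exp\fh$ is closed in $(\C^*)^n$ and acts freely and
properly on $U_K$, with compact quotient $X$.
\item The cones spanned by $\{a_j:j\in\sigma\}$, $\sigma\in K$, form a
complete simplicial fan with underlying complex $K$.
\end{enumerate}
\end{definition}

An LVMB manifold with weights $\Lambda_1,\ldots,\Lambda_n\in\C^m$,
$m\geq1$, has this form \cite[Theorem~2.2]{Battisti}. Its ghosts are the
indispensable labels, and
\[
 \fh=\{(t+\langle\Lambda_j,T\rangle)_j:t\in\C,\ T\in\C^m\}.
\]
It is \emph{minimally stable} if there are exactly $m+1$ ghosts.

By \cite[Theorem~7.9]{Ishida}, a compact connected complex manifold with a
maximal torus action is a free proper quotient $Y/\exp\fh'$. Here $Y$ is a
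smooth toric variety whose fan projects isomorphically, along
$\operatorname{Re}\fh'$, to a complete fan. Extend the primitive ray
generators of $Y$ by ghost vectors to a generating set of the lattice.
Then $Y$ is the free quotient of $U_K$ by a connected subtorus, and the
inverse image of $\fh'$ gives a quotient datum.

Fix a quotient datum and put
\[
 A=\fh^\perp,\qquad L=A\cap\overline A,\qquad W=A/L,\qquad m=\dim W.
\]
Thus $L$ is the space of complex-valued linear forms on $\R^d$, and
$\dim X=d+m$. For a covector $\mu$, write
$v(\mu)=\sum_{j\leq N}\mu_jv_j$. Since $K$ is a sphere, a basis of $v(L)$
is a regular sequence in $\C[K]$, and
\[
 R=\C[K]/(v(L))
\]
is a Poincar\'e duality algebra with top degree $d$
\cite[Chapters~II--III]{Stanley}. The monomial of any facet spans $R^d$.
The space $R^1$ consists of the functions on the vertices, or equivalently
the piecewise linear functions on the fan, modulo linear functions. Its
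dual is the space of linear relations among $a_1,\ldots,a_N$.

The map $v$ induces the curvature map
$c\colon W\oplus\overline W\to R^1$. Set
\[
 U=c(W),\qquad V=U+\overline U,\qquad
 \varepsilon=m-\dim U,\qquad \delta=\dim V/U\leq m .
\]
Theorem~\ref{thm:bounds} will show that this is the number $\delta$ of
the introduction.

\begin{lemma}\label{lem:defect}
One has $v(A)=\fk^\perp$ and $R^1/U=\fk^\vee$. Suppose that $X$ is an LVMB
manifold with $k$ indispensable weights. If $k\geq1$ and their differences
have complex rank $\rho$, then
\[
 \fk\cap\overline\fk=0,\qquad V=R^1,\qquad
 \delta=\dim\fk=m-\rho,\qquad\varepsilon=k-1-\rho .
\]
If $k=0$, then $\fk=\fh$, $\delta=m$ and $\varepsilon=0$.
\end{lemma}

\begin{proof}
The restriction of $\fh^\perp$ to $\C^N$ is the annihilator of
$\fh\cap\C^N$. This proves the first assertion and gives
$R^1/V=(\fk\cap\overline\fk)^\vee$. LVMB weights span $\C^m$ as a real
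affine space, so $\fh\cap\overline\fh$ is the diagonal line. In
particular, the two meanings of $m$ agree. The diagonal lies in $\C^N$
only if $k=0$. For $k\geq1$, the space $\fk$ is the common kernel of the
indispensable differences. Finally, $v$ is injective on $L$, so
$\ker c|_W$ is the space of covectors in $A$ supported on the ghosts.
These are the complex affine relations among the indispensable weights.
\end{proof}

\section{A model with both differentials}

Give $R^1$, $W$ and $\overline W$ the bidegrees $(1,1)$, $(1,0)$ and
$(0,1)$, and let
\[
 \mathcal B=R\otimes\Lambda(W\oplus\overline W),\qquad
 \db|_W=c,\qquad\partial|_{\overline W}=c.
\]
Each of these two derivations vanishes on the other generators. All
complexes in this section are filtered by holomorphic and by
antiholomorphic degree. An \emph{equivalence} is a map which preserves
both filtrations and is an isomorphism on both $E_1$-pages.

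The sets $X_\sigma=U_\sigma/\exp\fh$ satisfy
$X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$, and those indexed by facets
cover $X$. For a system $\mathcal G_\sigma$ with restriction maps to
smaller faces, let $\check C(\mathcal G_\bullet)$ be the total alternating
\v Cech complex of this cover.

For a space $E$ of covectors, let $E_\sigma$ consist of those whose
entries indexed by $\sigma$ vanish. The projection $L\to\C^\sigma$ is onto
for every face. Hence $\overline A_\sigma/L_\sigma=\overline W$, and the
inclusion
\begin{equation}\label{eq:koszul}
 \Lambda A_\sigma\longrightarrow\Kos(A;\C[\sigma])
\end{equation}
is a quasi-isomorphism. For $\lambda\in L_\sigma$, $\mu\in A_\sigma$ and
$\nu\in\overline A_\sigma$, the expressions
\begin{equation}\label{eq:forms}
 t_\lambda=\sum_j\lambda_j\log|z_j|^2,\qquad
 \xi_\mu=\sum_j\mu_j\frac{\dd z_j}{z_j},\qquad
 \eta_\nu=-\sum_j\nu_j\frac{\dd\bar z_j}{\bar z_j}
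\end{equation}
descend to $X_\sigma$. They satisfy $\partial t_\lambda=\xi_\lambda$ and
$\db t_\lambda=-\eta_\lambda$.

\subsection{The weight decomposition}

For $\chi\in\Z^n$, a subscript $\chi$ denotes the forms on which the
compact torus $T^n$ acts by the character $z^\chi$. Let $J_-$ and $J_0$ be
the sets of vertices with $\chi_j<0$ and $\chi_j=0$.

\begin{lemma}[Local cohomology]\label{lem:local}
The $\db$-cohomology of $\Omega(X_\sigma)_\chi$ vanishes unless
$\chi\in L$ and $\sigma\cap J_-=\varnothing$. In that case, in bidegree
$(p,q)$, it is
\[
 z^\chi\,\Lambda^pA_{\sigma\cap J_0}\otimes\Lambda^q\overline W .
\]
The classes are represented by the forms $\xi$ and $\eta$, compatibly with
restriction.
\end{lemma}

\begin{proof}
If $\chi\notin L$, then $\chi(h)\neq0$ for some $h\in\fh$, because $\chi$
is real. The field
$\sum_jh_j(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j})$ acts on forms
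of weight $\chi$ as the scalar $\chi(h)$. Its holomorphic part is tangent
to the orbits of $\exp\fh$, so it descends to an antiholomorphic field
$Y$. The Lie derivative along $Y$ is $\db\iota_Y+\iota_Y\db$. Hence the
complex is acyclic.

Let $\chi\in L$. Choose a facet $\tau\supset\sigma$ and put
$Z=\{z\in U_\sigma:z_j=1\text{ for }j\notin\tau\}$. Since
$\R^n=\fr\oplus\R^\tau$, the map
\[
 (\fr_\C/\fh)\times Z\longrightarrow X_\sigma,\qquad (y,z)\longmapsto[e^yz],
\]
is a surjective local biholomorphism. Let
$\ii\R^n=\ii\fr\oplus\ii\R^\tau$ act on the source by translating the
first factor and rotating the second. This lifts the torus action, and the
fibres of the map are the orbits of $2\pi\ii\Z^n$. Forms of weight $\chi$
on the source and on the target therefore correspond bijectively. Now
$\chi$ vanishes on $\ii\fr$, which maps onto $\fr_\C/\fh$. So these forms
are translation invariant, and
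\[
 \Omega(X_\sigma)_\chi\cong\Lambda(W\oplus\overline W)\otimes\Omega(Z)_\chi
\]
with zero differential on the first factor. As $Z$ is Stein, the
cohomology is
$H^0(X_\sigma,\Omega_X^p)_\chi\otimes\Lambda^q\overline W$. Here
$\overline W$ is represented by the $\eta_\nu$ with
$\nu\in\overline A_\tau$. The choice of $\tau$ is immaterial, since
$\eta_\lambda=-\db t_\lambda$ for $\lambda\in L_\sigma$.

On $X_\varnothing$ the holomorphic $p$-forms of weight $\chi$ are the
$z^\chi\omega$ with $\omega\in\Lambda^pA$. A nonzero form of this kind is
regular along $z_j=0$ exactly when $\chi_j>0$, or when $\chi_j=0$ and
$\omega$ does not involve $\dd z_j/z_j$. This gives the formula.
\end{proof}

\begin{lemma}[Nonzero weights]\label{lem:weights}
The inclusion $\Omega(X)_0\subset\Omega(X)$ is an equivalence.
\end{lemma}

\begin{proof}
For an invariant metric, the $\db$-harmonic forms are a finite-dimensional
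representation of $T^n$. By conjugation, it thus suffices to prove that
$\Omega(X)_\chi$ is $\db$-acyclic for $\chi\neq0$. An invariant partition
of unity and Lemma~\ref{lem:local} reduce this to the case $\chi\in L$,
and to the \v Cech complex of the system
$\Lambda^pA_{\sigma\cap J_0}$, set equal to zero on faces meeting $J_-$.

Resolve this system by \eqref{eq:koszul}, applied to $\sigma\cap J_0$.
Each term of the resolution splits according to monomials in the $v_j$. A
monomial supported on a face $\theta\subset J_0$ gives copies of the
system which is $\C$ if $\theta\subset\sigma$ and
$\sigma\cap J_-=\varnothing$, and is zero otherwise. Let $\Delta_\theta$
be the simplex on the facets containing $\theta$. The \v Cech complex of
this system is the cochain complex of the pair
\[
 \Bigl(\Delta_\theta,\ \bigcup_{j\in J_-}\Delta_{\theta\cup j}\Bigr).
\]
By the nerve lemma, the union is homotopy equivalent to
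$(\operatorname{lk}\theta)_{J_-}$.

The link underlies a complete fan in $\R^d/\langle a_j:j\in\theta\rangle$,
on which $\chi$ is a nonzero linear form. Shrinking the barycentric
coordinates outside $J_-$ to zero retracts the open hemisphere
$\{\chi<0\}$ onto $(\operatorname{lk}\theta)_{J_-}$. Both members of the
pair are therefore contractible.
\end{proof}

\subsection{The comparison}

\begin{theorem}[Finite model]\label{thm:model}
For every quotient datum, $\Omega(X)$ and $\mathcal B$ are joined by a
chain of equivalences. In particular, their Fr\"olicher spectral sequences
are isomorphic from $E_1$ on.
\end{theorem}

\begin{proof}
For a graded quotient $M$ of $S$, let
\[
 \cM(M)=M\otimes\Sym L\otimes\Lambda(A\oplus\overline A),
\]
with formal generators $t_\lambda,\xi_\mu,\eta_\nu$ of bidegrees $(0,0)$,
$(1,0)$ and $(0,1)$. Put
\[
 \partial t_\lambda=\xi_\lambda,\qquad\db t_\lambda=-\eta_\lambda,\qquad
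 \db\xi_\mu=v(\mu),\qquad\partial\eta_\nu=v(\nu),
\]
all other derivatives of generators being zero. Let
$\cM_\sigma\subset\cM(\C[\sigma])$ be generated by the $t,\xi,\eta$
attached to $L_\sigma,A_\sigma,\overline A_\sigma$. The formulas
\eqref{eq:forms} map $\cM_\sigma$ to $\Omega(X_\sigma)_0$. We obtain
\[
 \Omega(X)_0\to\check C(\Omega(X_\bullet)_0)\leftarrow\check C(\cM_\bullet)
 \to\check C(\cM(\C[\bullet]))\leftarrow\cM(\C[K])\to\mathcal B,
\]
where the last map kills $t_\lambda,\xi_\lambda,\eta_\lambda$ and
$v(\lambda)$ for $\lambda\in L$. By symmetry, it suffices to check each
arrow with $\partial$ omitted.

The first arrow is handled by an invariant partition of unity. As
$\db$-complexes,
\[
 \cM(M)=\Kos(A;M)\otimes(\Sym L\otimes\Lambda\overline A),\qquad
 \cM_\sigma=\Lambda A_\sigma\otimes(\Sym L_\sigma\otimes\Lambda\overline A_\sigma).
\]
By the polynomial Poincar\'e lemma, both factors in parentheses have
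cohomology $\Lambda\overline W$. So the second arrow is a
quasi-isomorphism by Lemma~\ref{lem:local} with $\chi=0$, the third by
\eqref{eq:koszul}, and the fifth by the regularity of $v(L)$. For the
fourth, $\C[K]\to\check C(\C[\bullet])$ is a resolution, since a monomial
with support $\theta\in K$ contributes the cochains of the simplex
$\Delta_\theta$. Lemma~\ref{lem:weights} completes the chain.
\end{proof}

\begin{remark}
The zigzag summands of a bounded double complex are determined by its two
spectral sequences and its bifiltered total cohomology \cite{StelzigDC}.
Thus $\mathcal B$ also has the Bott--Chern and Aeppli numbers of $X$.
\end{remark}

\section{The twisted Hochster formula}\label{sec:formula}

Let $\mathcal K=\C[K]\otimes\Lambda(e_1,\ldots,e_N)$ with
$\dd=\sum_jv_j\iota_j$, where $\iota_j$ contracts $e_j$. Give $v_j$ and
$e_j$ the same degree in $\Z^N$. Identify the cochain dual to an oriented
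face $(s_1,\ldots,s_k)$ of $K_I$ with
\[
 v_{s_1}\cdots v_{s_k}\,\iota_{s_1}\cdots\iota_{s_k}e_I .
\]
The squarefree part of $\mathcal K$ becomes
$\bigoplus_I\widetilde C^\bullet(K_I)$, and its inclusion is a
quasi-isomorphism \cite{Hochster}, \cite[Section~3.2]{BP}. It is stable
under each $\iota_j$. On $\widetilde C^{k-1}(K_I)$, this operator is zero
if $j\notin I$, and otherwise is $(-1)^{k+\#\{i\in I:i<j\}}$ times
restriction to $K_{I\setminus j}$. This fixes the signs in
\eqref{eq:twisted}. For $\kappa\in\C^N$, write
$\iota_\kappa=\sum_j\kappa(j)\iota_j$.

\begin{lemma}\label{lem:tor}
For any simplicial complex $K$ on $[N]$ and any subspace
$\fk\subset\C^N$,
\[
 \cH^{p,a}(K,\fk)\cong
 \operatorname{Tor}^S_{p-a}(\C[K],\Sym\fk^\vee)_p\cong
 H^{p,a}\bigl(\Kos(\fk^\perp;\C[K])\bigr).
\]
\end{lemma}

\begin{proof}
The Koszul complex on $\fk^\perp$ resolves $\Sym\fk^\vee$ over $S$, which
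gives the second isomorphism. Another free resolution is the Koszul
complex of the elements $v_j-\ell_j$ of $S\otimes\Sym\fk^\vee$. It
computes the same Tor as the cohomology of
$\mathcal K\otimes\Sym\fk^\vee$ with differential
$\dd-\sum_j\ell_j\iota_j$. Filter by degree in $\Sym\fk^\vee$. The
filtration is finite for each $p$, and the inclusion of
$\mathscr C(K,\fk)$ is a quasi-isomorphism on the graded pieces.
\end{proof}

\begin{theorem}[Dolbeault--Hochster formula at arbitrary rank]
\label{thm:formula}
Formula \eqref{eq:main} holds for every quotient datum.
\end{theorem}

\begin{proof}
Splitting off $\ker c|_W$ gives
\[
 (\mathcal B,\db)\cong
 \Kos(U;R)\otimes\Lambda\C^\varepsilon\otimes\Lambda\overline W .
\]
By Lemma~\ref{lem:defect}, $U=\fk^\perp/v(L)$. Regularity of $v(L)$ makes
$\Kos(\fk^\perp;\C[K])\to\Kos(U;R)$ a quasi-isomorphism. Apply
Lemma~\ref{lem:tor} and Theorem~\ref{thm:model}.
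\end{proof}

\part{The Fr\"olicher spectral sequence}

\section{Degeneration bounds}

Let $G_j\subset\Kos(V;R)$ be spanned by the products with at most $j$
exterior factors outside $U$. Thus $G_{-1}=0$, and $G_\delta$ is the whole
complex.

\begin{proposition}\label{prop:SS}
The Fr\"olicher spectral sequence of $X$ is that of $(\Kos(V;R),G)$,
tensored with an exterior algebra on $\varepsilon$ permanent cycles of
type $(1,0)$ and $m-\delta$ of type $(0,1)$. The summand
$R^a\otimes\Lambda^iU\otimes\Lambda^j(V/U)$ of $G_j/G_{j-1}$ occupies
position $(a+i,a+j)$. Every differential raises $a$ by one.
\end{proposition}

\begin{proof}
The total complex of $\mathcal B$ is $\Kos(W\oplus\overline W;R)$. It
splits according to $w=a+i+j$, where $a,i,j$ are the degrees in $R$, $W$
and $\overline W$. The holomorphic degree is $w-j$. For fixed $w$, the
Hodge filtration therefore counts exterior factors outside $W$, and does
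not depend on the complement $\overline W$. Choose splittings
\[
 W=W'\oplus Z,\qquad W\oplus\overline W=W\oplus W''\oplus Z'
\]
such that $c$ kills $Z\oplus Z'$ and maps $W'\oplus W''$ isomorphically
onto $V$. Then $\dim Z=\varepsilon$ and $\dim Z'=m-\delta$, and the
filtered complex is $\Kos(V;R)\otimes\Lambda Z\otimes\Lambda Z'$.
\end{proof}

The definition of the $r$th page gives the following test. If $\delta=r$,
then
\begin{equation}\label{eq:test}
 \dd b\in G_0\ \text{ and }\ \dd b\notin\dd G_{r-1}
 \quad\Longrightarrow\quad d_r[b]\neq0 .
\end{equation}

\begin{theorem}[Degeneration]\label{thm:bounds}
For every quotient datum, $\delta=h^{1,0}+h^{0,1}-b_1$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $d_r=0$ for $r>\delta$, and $d_1\neq0$ if $\delta>0$;
\item if $d\leq2$, then $E_2=E_\infty$;
\item $d_r=0$ for $r>\max(1,\dim X-3)$.
\end{enumerate}
\end{theorem}

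\begin{proof}
The model gives $h^{1,0}=\varepsilon$ and $h^{0,1}=m$, and
Proposition~\ref{prop:SS} gives $b_1=\varepsilon+m-\delta$. The
differential $d_r$ lowers $j$ by $r$, and $0\leq j\leq\delta$. On
$V/U\subset E_1^{0,1}$, the map $d_1$ is the inclusion into
$R^1/U\subset E_1^{1,1}$. This proves (i).

For $i>0$, the Koszul map $\Lambda^iU\to R^1\otimes\Lambda^{i-1}U$ is
injective. Indeed, projecting $R^1$ onto $U$ and multiplying gives $i$
times the identity. So for $(\Kos(V;R),G)$, the part of $E_1$ with $a=0$
is $\Lambda(V/U)$. The same argument for $V/U\subset R^1/U$ shows that the
part of $E_2$ with $a=0$ is spanned by $1$. Hence no $d_r$ with $r\geq2$
leaves $a=0$. Multiplication into $R^d\otimes\Lambda^{\dim V}V$ makes the
complex self-dual, with $G_j^\perp=G_{\delta-j-1}$. So no such $d_r$
enters $a=d$. This proves (ii).

If $d\geq3$, then $\delta\leq m\leq\dim X-3$. Thus (iii) follows from (i)
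and (ii).
\end{proof}

\begin{corollary}[Full rank for all LVMB manifolds]
For an LVMB manifold, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item the indispensable weights span $\C^m$ as a complex affine space;
\item $E_1=E_\infty$;
\item
$\sum_{p,q}h^{p,q}u^pv^q=(1+u)^\varepsilon(1+v)^m
\sum_{I,a}\dim\widetilde H^{a-1}(K_I)\,u^{|I|}v^a$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:defect}, (i) is equivalent to $\delta=0$ and to $\fk=0$.
Theorem~\ref{thm:bounds} gives the equivalence with (ii). If $\fk=0$, then
\eqref{eq:main} is (iii). Conversely, (iii) forces
$\cH^{1,1}(K,\fk)=R^1/U=\fk^\vee$ to vanish.
\end{proof}

\begin{example}\label{ex:PU}
Let $(s,t)\in\C^2$ act on the four factors of $(\C^2\setminus0)^4$ by the
scalars $e^s,e^{\ii s},e^t,e^{s+\ii t}$. The quotient is a complex
moment-angle manifold homeomorphic to $(S^3)^4$ \cite[Theorem~3.3]{PU}. It
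is a principal torus bundle over $(\mathbb P^1)^4$. Here $\delta=2$ and
\[
 R/(U)=\C[s,t]/\bigl(s^2,t^2,(s+\ii t)^2\bigr)=\C[s,t]/(s,t)^2 .
\]
Thus $d_1$ vanishes on $(R^1/U)\otimes\Lambda^2(V/U)\subset E_1^{1,3}$.
Nothing maps to this plane, because $j=2$ is maximal. Hence
$E_2^{1,3}\neq0$, although $b_4=0$. This contradicts
\cite[Corollary~5.8(b)]{PU}.
\end{example}

\section{LVM manifolds attaining the defect bound}

\begin{lemma}[Realization]\label{lem:realize}
Let $Q\subset\R^d$ be a simplicial polytope with vertices $a_1,\ldots,a_N$
and with the origin in its interior. Let $\fk$ be a space of complex
relations among the $a_j$ with $\fk\cap\overline\fk=0$. Then
$(\partial Q,\fk)$ is realized by a minimally stable polytopal LVM
manifold. A small holomorphic variation of $\fk$ is realized by a proper
holomorphic family.
\end{lemma}

\begin{proof}
Put $m=N-d$ and $\delta=\dim\fk$. Let $f_1,\ldots,f_{m-2\delta}$ be a
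basis of a complement to $\operatorname{Re}\fk$ in the space $\fr_0$ of
real relations. Let $g_1,\ldots,g_m$ be the standard basis of $\R^m$. Let
$\fh'\subset\C^N\oplus\C^m$ be spanned by $\fk$ and the vectors
\[
 f_j+\ii g_j\quad(j\leq m-2\delta),\qquad
 g_j+\ii g_{j+\delta}\quad(m-2\delta<j\leq m-\delta).
\]
Then $\dim\fh'=m$, $\operatorname{Re}\fh'=\fr_0\oplus\R^m$ and
$\fh'\cap\C^N=\fk$. Let $\lambda_1,\ldots,\lambda_{N+m}$ be the
coordinates restricted to $\fh'$, put $\lambda_0=0$, and take the weights
$\Lambda_j=\lambda_j-\epsilon\sum_l\lambda_l$ with $\epsilon>0$ small.

A convex relation $\sum_js_j\Lambda_j=0$ has $s_j=\epsilon$ for $j>N$ and
$s_j=\epsilon+u(a_j)$ for $1\leq j\leq N$, where $u$ is a real linear
form. The inequalities $s_j\geq0$ for $1\leq j\leq N$ define a small copy
of the simple polytope dual to $Q$, and $s_0>0$ on it. So at most $d$
coefficients vanish, and each convex relation uses at least $2m+1$
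weights. The configuration is therefore admissible, with $m+1$
indispensable labels and visible complex $\partial Q$. A small holomorphic
variation of $\fk$ moves the weights holomorphically and preserves the
supports of convex relations. By the lemma on quotients in a family in
\cite[Section~12]{KLLM}, such weights define a proper holomorphic
submersion.
\end{proof}

\begin{theorem}\label{thm:LVM}
For all $r\geq1$ and $d\geq3$, there is a minimally stable polytopal LVM
manifold with visible dimension $d$, with $\delta=r$, and with $d_r\neq0$.
\end{theorem}

\begin{proof}
Form a graph $\Gamma$ on $J=\{w_0,\ldots,w_r\}$ and $r$ further disjoint
sets $B_1,\ldots,B_r$ of five vertices each. One vertex $p_j\in B_j$ is
joined to $w_{j-1}$ and $w_j$. The other four, one of which we call $q_j$,
are joined to $w_0$ and $w_j$. A \emph{transversal} is a set $I$ with one
vertex from each $B_j$. The induced graph on $J\cup I$ is then a tree. Its
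path from $w_0$ to $w_r$ uses the edge $w_0p_1$ exactly when
$I=\{p_1,\ldots,p_r\}$.

The graph $\Gamma$ is planar, since it subdivides a multigraph supported
on the cone over a path. Extend it to a triangulation of $S^2$, and
stellarly subdivide all edges and triangles not in $\Gamma$, so that
$\Gamma$ becomes an induced subcomplex. By Steinitz's theorem this sphere
bounds a polytope $Q$ around the origin. After a perturbation, any three
vertices are linearly independent. The relations supported on $B_j$ then
form a plane on which no coordinate in $B_j$ vanishes identically. Choose
such a relation $\kappa_j$ with support $B_j$ and not proportional to
$\overline\kappa_j$. If $d>3$, replace $Q$ by an iterated bipyramid over
it. Apply Lemma~\ref{lem:realize} to $\fk=\bigoplus_j\C\kappa_j$.

Filter $\mathcal K$ by the number of exterior factors outside $\fk^\perp$.
The quotient map $\mathcal K\to\Kos(R^1;R)$ is an isomorphism on $E_1$, so
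we may apply \eqref{eq:test} in $\mathcal K$. Put
\[
 \xi_j=\frac{e_{p_j}}{\kappa_j(p_j)}-\frac{e_{q_j}}{\kappa_j(q_j)},\qquad
 y=v_{w_0}v_{p_1}\,e_{w_1}\cdots e_{w_r}\,\xi_2\cdots\xi_r\in G_0 .
\]
The components $y_I$ of $y$ have multidegrees $J\cup I$ with $I$
transversal. Each nonzero component is a multiple of the cochain dual to
$w_0p_1$, and $y_I\neq0$ for $I=\{p_1,\ldots,p_r\}$. One-cochains on a
tree are exact, so $y$ is a boundary.

Let $b$ be any primitive. Its component $b_I\in\widetilde C^0(K_{J\cup I})$
has coboundary $y_I$. Hence $b_I(w_r)-b_I(w_0)$ is nonzero for exactly one
transversal. The component of $\iota_{\kappa_1}\cdots\iota_{\kappa_r}b$ in
$\widetilde C^0(K_J)$ is a combination of the $b_I|_J$ over all
transversals, with nonzero coefficients. It therefore takes different
values at $w_0$ and $w_r$. But $\iota_{\kappa_1}\cdots\iota_{\kappa_r}$
kills $G_{r-1}$. Thus $y\notin\dd G_{r-1}$.
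\end{proof}

\section{Torus bundles over toric threefolds}

To attain the bound in Theorem~\ref{thm:bounds}(iii) we need $d=3$ and
$m=\delta=r$. We first construct divisor classes with prescribed
multiplication maps.

\subsection{Tripods}

Let $\mathcal W$ be a finite set of pairwise nonproportional vectors in
the plane $\Q^2\times0$. Let $\cF$ be the space of complex functions on
$\mathcal W$ that vanish at two chosen elements. Its dual $\cF^\vee$ is
the space of linear relations among $\mathcal W$. A \emph{tripod} consists
of a centre $e\in\Q^3$ outside the plane and three feet in $\mathcal W$.
Its legs are the cones spanned by $e$ and one foot. Fix for each tripod a
nonzero rational relation $\phi_e\in\cF^\vee$ among its feet.

\begin{lemma}\label{lem:tripod}
Suppose that finitely many tripods are given, and that legs of distinct
tripods do not meet outside the plane. Then there are a smooth complete
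fan in $\R^3$, embeddings $\cF\subset R^1$ and $\cF^\vee\subset R^2$ under
which the Poincar\'e pairing restricts to evaluation, and rational classes
$D_e\in R^1$ such that
\[
 D_e\cdot f=\phi_e(f)\,\phi_e\qquad(f\in\cF).
\]
\end{lemma}

\begin{proof}
The legs and the rays through $\mathcal W$ generate a rational fan. It is
a subfan of a complete rational fan \cite{Sumihiro}, which we make
simplicial by subdividing three-dimensional cones. For each centre in
turn, stellarly subdivide every two-dimensional cone at that centre other
than its legs. Afterwards, a neighbour of a centre which is not one of its
feet lies outside $\mathcal W$, is not a centre, and is adjacent to no
other centre. Identify $R^2$ with the relations among the ray generators
by a rational Poincar\'e pairing. This gives $\cF^\vee\subset R^2$.

Extend $f\in\cF$ to all vertices as follows. Put $f(e)=0$. The feet
$w,w',w''$ divide the link of $e$ into three arcs. On the arc from $w$ to
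$w'$, use the linear form $l_{ww'}$ which agrees with $f$ at $e,w,w'$. Do
the same on the other arcs, and put $f=0$ at all remaining vertices. This
gives $\cF\subset R^1$ with the required pairing.

If $u$ is neither $e$ nor one of its feet, then $v_ev_uf=0$, because
either $v_ev_u=0$ or $f$ is linear on the star of the edge $eu$. Thus the
relation $v_ef$ is supported on $e$ and its feet. Since $e$ lies outside
the plane, it is a multiple of $\phi_e$.

If $\phi_e(f)=0$, then $f$ is linear on the star of $e$, and $v_ef=0$.
Otherwise $l_{ww''}-l_{ww'}$ is a nonzero form vanishing at $e$ and $w$.
Let $u$ be the neighbour of $w$ on the arc to $w''$. Subtracting $l_{ww'}$
from $f$ gives
\[
 v_ev_wf=(l_{ww''}-l_{ww'})(u)\,v_ev_wv_u\neq0 .
\]
So a rational multiple of $v_e$ serves as $D_e$.

Finally, pass to a smooth refinement. Pullback is a ring homomorphism
defined over $\Q$ and is an isomorphism in top degree. It therefore
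preserves all these identities.
\end{proof}

\subsection{The extremal bundles}

\begin{theorem}\label{thm:toric}
For every $r\geq1$, there is a quotient datum for which $X$ is simply
connected, $\dim X=r+3$, and
$d_r\colon E_r^{1,r+1}\to E_r^{r+1,2}$ is nonzero. The manifold is a
holomorphic principal torus bundle over a smooth complete toric threefold.
\end{theorem}

\begin{proof}
\emph{The fan.} Let $\mathcal W$ consist of $s_0=(0,-1,0)$,
$s_1=(1,-1,0)$ and $w_j=(j,1,0)$ for $1\leq j\leq3r$. Consider the
sequences
\begin{align*}
 (u_0,\ldots,u_{2r})&=(s_0,w_1,w_2,w_4,w_5,\ldots,w_{3r-2},w_{3r-1}),\\
 (u'_0,\ldots,u'_{2r})&=(w_2,w_3,w_5,w_6,\ldots,w_{3r-1},w_{3r},s_1).
\end{align*}
For $1\leq t\leq2r$, take an upper tripod with centre $(t,0,1)$ and feet
$s_1,u_{t-1},u_t$. Take also a lower tripod with centre $(t,0,-1)$ and
feet $s_0,u'_{t-1},u'_t$. At height $\pm1$ the legs are half-lines from
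$(t,0)$ in directions $(x,1)$ or $(x,-1)$. For each kind of direction, $x$
increases weakly with $t$. Hence half-lines from distinct centres are
disjoint, and Lemma~\ref{lem:tripod} applies.

Let $\cF$ consist of the functions vanishing at $s_0$ and $s_1$, and put
$x_j(f)=f(w_j)$. We have
\[
 \frac{w_j+s_1}{j+1}=\frac{w_j+s_0}{j}=s_1-s_0 .
\]
So the upper and lower relations $\phi_e$ may be taken to be the
successive differences of
\[
 0,\ \frac{x_1}2,\ \frac{x_2}3,\ \frac{x_4}5,\ldots,\frac{x_{3r-1}}{3r}
 \qquad\text{and}\qquad
 \frac{x_2}2,\ \frac{x_3}3,\ \frac{x_5}5,\ldots,\frac{x_{3r}}{3r},\ 0 .
\]

\emph{The curvature classes.} In each family, pair the centres $e,e'$ with
$t=2j-1,2j$. For each of the $2r$ pairs $\nu$, put
\[
 p_\nu=2(D_e-D_{e'}),\qquad\phi_\nu=\phi_e+\phi_{e'},\qquad
 \gamma_\nu=\phi_e-\phi_{e'} .
\]
Then
\begin{equation}\label{eq:pf}
 p_\nu\cdot f=\phi_\nu(f)\,\gamma_\nu+\gamma_\nu(f)\,\phi_\nu
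 \qquad(f\in\cF).
\end{equation}
Write $y_j=x_{3j-1}$. Label the upper pairs $(j,0)$ and the lower pairs
$(j,1)$ so that
\[
 \phi_{1,0}=\frac{y_1}3,\qquad\phi_{1,1}=-\frac{y_r}{3r-1},
\]
\[
 \phi_{j,0}=\frac{y_j}{3j}-\frac{y_{j-1}}{3j-3},\qquad
 \phi_{j,1}=\frac{y_j}{3j-1}-\frac{y_{j-1}}{3j-4}\qquad(2\leq j\leq r).
\]
For every $\epsilon\in\{0,1\}^r$, the forms $\phi_{j,\epsilon_j}$ span
$\langle y_1,\ldots,y_r\rangle$.

Each $\gamma_\nu$ involves exactly one of the variables $x_{3j-2},x_{3j}$,
a different one for each $\nu$. So the $y_j$ and the $\gamma_\nu$ form a
basis of $\cF^\vee$. Let $g_\nu\in\cF$ be the dual basis vector of
$\gamma_\nu$. By \eqref{eq:pf},
\begin{equation}\label{eq:pg}
 p_\nu\cdot g_\nu=\phi_\nu,\qquad p_\mu\cdot g_\nu=0\quad(\mu\neq\nu).
\end{equation}
In particular, the $p_\nu$ are independent. Let $V$ be their span, and let
$U$ be spanned by the classes $p_{j,0}+\ii p_{j,1}$.

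\emph{The manifold.} Use primitive ray generators and no ghosts, and put
$\fh=U^\perp\subset(R^1)^\vee\subset\C^N$. The torus $G=\exp((R^1)^\vee)$
acts freely and properly on $U_K$, with the toric threefold as quotient.
Since $V=U\oplus\overline U$ is rational, the integral relations map to a
full lattice in $U^\vee$. Thus $\exp\fh$ is closed in $G$, with quotient a
compact complex torus of dimension $r$. We obtain a quotient datum with
the given $U$ and $V$, and with $m=\delta=r$. The complement of $U_K$ has
complex codimension at least two and $\exp\fh$ is connected. So $X$ is
simply connected.

\emph{The differential.} Let $\theta_\nu$ be the exterior generators with
$\dd\theta_{j,0}=p_{j,0}$ and $\dd\theta_{j,1}=\ii p_{j,1}$. The elements
$\xi_j=\theta_{j,0}+\theta_{j,1}$ span $U$. Put
$\theta_\epsilon=\theta_{1,\epsilon_1}\cdots\theta_{r,\epsilon_r}$, and
for $j\geq2$ put
\[
 \lambda_{j,0}=\frac j{j-1},\qquad
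 \lambda_{j,1}=\frac{3j-1}{3j-4}\neq\lambda_{j,0}.
\]
Define $b_\epsilon\in\cF$ by the equations $\gamma_\nu=0$, $y_1=3$ and
$y_j=\lambda_{j,\epsilon_j}y_{j-1}$. Then $\phi_{1,0}(b_\epsilon)=1$, and
$\phi_{j,\epsilon_j}(b_\epsilon)=0$ for $j\geq2$. By \eqref{eq:pf}, the
element $b=\sum_{\epsilon_1=0}b_\epsilon\theta_\epsilon$ satisfies
\[
 \dd b=\gamma_{1,0}\,\xi_2\cdots\xi_r\in G_0 .
\]

For $z\in R^1\otimes\Lambda^rV$, let $z_\epsilon$ be the coefficient of
$\theta_\epsilon$, and set
\[
 \Phi(z)=\sum_\epsilon(-1)^{\epsilon_1+\cdots+\epsilon_r}\,
 y_r\cdot z_\epsilon\in R^3=\C .
\]
This functional factors through $R^1\otimes\Lambda^r(V/U)$, so it vanishes
on $G_{r-1}$. It also vanishes on cycles. Indeed, multiplying $\dd z=0$ by
$g_{j,\epsilon_j}$ and using \eqref{eq:pg} gives
$\phi_{j,\epsilon_j}\cdot z_\epsilon=0$ for all $j$. Hence
$y_r\cdot z_\epsilon=0$. On the other hand,
\[
 \Phi(b)=3\prod_{j=2}^r(\lambda_{j,0}-\lambda_{j,1})\neq0 .
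\]
Therefore $\dd b\notin\dd G_{r-1}$, and \eqref{eq:test} applies.
\end{proof}

\section{The bound for arbitrary compact complex manifolds}

In dimension $r$, the spectral sequence degenerates at $E_r$
\cite[Section~7]{StelzigLin}. So $d_r\neq0$ requires dimension at least
$r+1$. A base with odd cohomology closes the gap between this bound and
Theorem~\ref{thm:toric}.

\begin{theorem}\label{thm:curves}
For every $r\geq2$, there is a compact complex manifold of dimension $r+1$
on which $d_r\colon E_r^{0,r}\to E_r^{r,1}$ is nonzero. It is a
holomorphic principal torus bundle over a product of two curves.
\end{theorem}

\begin{proof}
Put $s=r-1$ and $E=\C/\Z[\ii]$. Let $C\subset E^{s+1}$ be a smooth
complete intersection curve of very ample divisors. By the Lefschetz
theorem, the coordinate one-forms remain independent on $C$. Let
$\alpha_0,\ldots,\alpha_s$ and $\beta_0,\ldots,\beta_s$ be their pullbacks
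from the two factors of $Y=C\times C$. Set
\[
 x_j=\alpha_j\bar\beta_j+\bar\alpha_{j-1}\beta_j\quad(1\leq j<s),\qquad
 x_s=\alpha_s\bar\beta_s+\bar\alpha_{s-1}\beta_s+\alpha_s\beta_0 .
\]
These closed forms have periods in $\Z[\ii]$. So there is a principal
$E^s$-bundle $X\to Y$ with connection forms $\xi_j$ satisfying
$\dd\xi_j=x_j$. No $x_j$ has a $(0,2)$-part. Declaring the $\xi_j$ to be
of type $(1,0)$ therefore makes $X$ a holomorphic principal bundle, of
dimension $r+1$.

A nontrivial character of $E^s$ is not holomorphic, so some
antiholomorphic fundamental field acts on its weight space by a nonzero
scalar. As in Lemmas~\ref{lem:local} and~\ref{lem:weights}, the invariant
forms $\Omega(Y)\otimes\Lambda(\xi,\bar\xi)$ compute the spectral
sequence. By the $\partial\db$ lemma, the algebra maps
$\Omega(Y)\leftarrow\ker\partial\to H(Y)$ are isomorphisms on
$\db$-cohomology \cite{DGMS}. The type components of $x_j$ and $\bar x_j$
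lie in $\ker\partial$. Both maps thus extend over $\Lambda(\xi,\bar\xi)$,
and filtering by exterior degree shows that they remain isomorphisms on
$E_1$. We may therefore compute in $H(Y)\otimes\Lambda(\xi,\bar\xi)$.

On the first factor, let $\pi$ generate $H^2(C)$. Choose
$h_0,\ldots,h_s\in H^{0,1}(C)$ with $h_i\alpha_i=\pi$ and $h_i\alpha_j=0$
for $i\neq j$. Put
\[
 \theta_i=\xi_1\cdots\xi_i\,\bar\xi_{i+1}\cdots\bar\xi_s,\qquad
 \zeta_j=\xi_1\cdots\xi_{j-1}\,\bar\xi_{j+1}\cdots\bar\xi_s .
\]
Since $h_i\bar\alpha_j=0$, direct multiplication gives
\begin{equation}\label{eq:chain}
 \dd\sum_{i=0}^st_ih_i\theta_i
 =\sum_{j=1}^s(-1)^j(t_{j-1}+t_j)\,\pi\bar\beta_j\zeta_j
 +(-1)^st_s\,\pi\beta_0\zeta_s .
\end{equation}
Taking $t_i=(-1)^i$ gives an element $b$ of degree $r$ for which
$\dd b=\pi\beta_0\zeta_s$ has type $(r,1)$. Thus $b$ defines a class in
$E_r^{0,r}$. Its image under $d_r$ is nonzero if
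$\dd b\notin F^{r+1}+\dd F^1$, where $F$ is the Hodge filtration.

Let $b'$ be any element of degree $r$. Take its coefficient of $\theta_i$,
project it to $H^1$ of the first factor, and multiply on the right by
$\alpha_i$. Call the result $t_i\pi$. For $j\geq1$, the form $\bar\beta_j$
occurs only in $x_j$ and $\bar x_j$, and $\beta_0$ occurs only in $x_s$.
Hence the coefficients of $\pi\bar\beta_j\zeta_j$ and $\pi\beta_0\zeta_s$
in $\dd b'$ are those displayed in \eqref{eq:chain}. These monomials have
holomorphic degree at most $r$. So $\dd b'-\dd b\in F^{r+1}$ forces
$t_i=(-1)^i$, and in particular $t_0=1$. But for $b'\in F^1$ the
coefficient of $\theta_0$ has type $(1,0)$, and then $t_0=0$.
\end{proof}

\part{Hodge numbers at fixed rank}

\section{The classification in visible dimension three}

A triangulated two-sphere is \emph{stacked} if it arises from the boundary
of a tetrahedron by subdividing triangles. Its dual polytope then arises
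from the tetrahedron by cutting off vertices. A \emph{bipyramid} is the
suspension of a cycle, and is dual to a prism.

\begin{lemma}\label{lem:cycle}
Let $K$ be a triangulated two-sphere which is neither stacked nor a
bipyramid. Then $K$ has an induced cycle $C$ of length at least four and a
vertex $j\notin C$ whose neighbours on $C$ are pairwise adjacent.
\end{lemma}

\begin{proof}
Cut $K$ along all three-cycles which are not faces. Each piece is a flag
sphere or the boundary of a tetrahedron. Since $K$ is not stacked, some
piece $K'$ is flag. Every vertex link in $K'$ is an induced cycle of
length at least four. If $K'\neq K$, take such a link and any vertex $j$
outside $K'$. The neighbours of $j$ in $K'$ lie on one triangle.

Now let $K$ be flag, and suppose that the conclusion fails. Then every
vertex outside an induced cycle of length at least four has two
nonadjacent neighbours on it. Applied to the link of a vertex and a
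non-neighbour of that vertex, this gives an induced four-cycle $abce$.
Every other vertex is joined to both $a,c$ or to both $b,e$.

Within either disk bounded by this cycle, a path from $a$ to $c$ meets
every path from $b$ to $e$. So one of the two alternatives holds for all
interior vertices of the disk. The disk is then the suspension, with poles
$a,c$, of a path $b,x_1,\ldots,x_k,e$, or the suspension, with poles
$b,e$, of a path $a,y_1,\ldots,y_l,c$. A disk with one interior vertex is
of both types. As $K$ is not a bipyramid, there is one disk of each type,
with $k,l\geq2$. But then $abcx_2$ is an induced cycle on which $y_1$ has
only the neighbours $a$ and $b$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $K$ be a triangulated two-sphere, and consider the minimally stable
polytopal LVM manifolds with visible complex $K$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
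\item If $K$ is stacked or a bipyramid, their Hodge numbers depend only on
$K$ and $\delta$.
\item Otherwise there is a proper holomorphic family of them over a disk,
with $\delta=1$ on every fibre, in which the Hodge numbers are not
constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $m=N-3$ and $\varepsilon=\delta$. By Theorem~\ref{thm:formula}, at
fixed $\delta$ the Hodge numbers determine, and are determined by, the
dimensions of $\cH^{p,a}=H^{p,a}(\Kos(U;R))$.

(i) By the injectivity and duality used in Theorem~\ref{thm:bounds}, the
parts with $a=0$ and $a=d$ are the lines $R^0$ and
$R^d\otimes\Lambda^{\dim U}U$. The Euler characteristic in each degree $p$
depends only on $N$ and $\delta$. We also use the following observation.
If four ray generators span $\R^3$, their relations form a line stable
under conjugation. Since $\fk\cap\overline\fk=0$, no nonzero vector of
$\fk$ is supported on them.

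Let $K$ be stacked. It is enough to determine $\cH^{p,1}$. By
Lemma~\ref{lem:tor}, this group involves only $\C[K]^{\leq2}$, and hence
only the graph of $K$. We may thus replace $K$ by the stacked three-ball
$\widehat K$ that it bounds, which has the same graph. This ball is
shellable, with $h$-vector $(1,N-4,0,0,0)$. The vertices of each
tetrahedron span $\R^3$, since its six edges cannot be embedded in a great
circle. So $\fk$ meets $\operatorname{Spec}\C[\widehat K]$ only at the
origin, and $\fk^\perp$ contains a linear system of parameters. Dividing
by it leaves the Koszul complex of the square-zero algebra
$\C\oplus\C^{N-4}$ on a subspace of $\C^{N-4}$ of codimension $\delta$.
All such subspaces are equivalent under automorphisms of this algebra.

Let $K$ be the suspension of an $l$-cycle $C$, $l\geq4$, with poles $x,y$.
Apply the observation to $x$, $y$ and an edge of $C$. It shows that $\fk$
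projects isomorphically to a subspace $\fk'\subset\C^l$ with no nonzero
vector supported on an edge. Hence $\cH(C,\fk')=H(\Kos(U';R'))$, where
$R'$ is a Poincar\'e duality algebra with Hilbert function $(1,l-2,1)$ and
$\dim U'=l-2-\delta$. The parts with $a=0,2$ are lines in bidegrees
$(0,0)$ and $(l-\delta,2)$. Euler characteristics determine the rest. By
the Tor description, $\cH(K,\fk)$ is the cohomology of the cone of
multiplication by $\ell_x\ell_y$ on $\mathscr C(C,\fk')$. This map has
bidegree $(2,2)$. It vanishes on cohomology, because $2\delta\leq l-1$
implies $l-\delta>2$. So all dimensions depend only on $l$ and $\delta$.

\smallskip
(ii) Take $C$ and $j$ from Lemma~\ref{lem:cycle}, and let $l=|C|$. We need
a polytope with a relation $\kappa$ which has support $C$ and is not
proportional to $\overline\kappa$. For $l\geq5$, any realization in
general position has one.

For $l=4$, close each of the two disks bounded by $C$ with a quadrilateral
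face. As $C$ has no chord, both graphs are three-connected, and Steinitz's
theorem gives two polytopes. Their quadrilateral faces are projectively
equivalent. After a projective transformation, the polytopes can be glued
along these faces into a convex polytope which retains all the other
facets \cite[Section~3.2]{RG}. Put the origin inside the quadrilateral.
The relations on $C$ now form a plane containing a positive vector, and a
general complex one serves as $\kappa$.

Choose a relation $\kappa'$ with $\kappa'(j)\neq0$, and apply
Lemma~\ref{lem:realize} to $\fk_t=\C(\kappa+t\kappa')$ for small $t$. Put
$\mathcal T_p=\bigoplus_{|I|=p}\widetilde H^0(K_I)$. Filter
\eqref{eq:twisted} by symmetric degree. Since $\widetilde H^{-1}(K_I)=0$
for $I\neq\varnothing$, we get
\[
 \cH^{p,1}(K,\fk_t)=
 \ker\bigl(\iota_\kappa+t\iota_{\kappa'}\colon
 \mathcal T_p\to\mathcal T_{p-1}\bigr)\qquad(p\geq3).
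\]
Take $p=l-1$. If the dimension were constant near $t=0$, these kernels
would form a holomorphic vector bundle. Differentiating its sections would
give
\begin{equation}\label{eq:flat}
 \iota_{\kappa'}(\ker\iota_\kappa)\subset\iota_\kappa\mathcal T_{l-1}.
\end{equation}

We show that \eqref{eq:flat} fails. Choose a one-cochain $\omega$ on
$K_{C\cup j}$ with nonzero sum around $C$. If $j$ has two neighbours on
$C$, require the sum around the resulting triangle to be zero. For each
$a\in C$, the restriction of $\omega$ to $K_{(C\cup j)\setminus a}$ then
has a primitive $f_a$. Thus $\iota_\kappa\omega=\dd f$ with
$f=\sum_a\pm\kappa(a)f_a$. The cochain $z=\iota_\kappa f$ satisfies
$\dd z=0$ and $\iota_\kappa z=0$, so $[z]\in\mathcal T_{l-1}$ lies in
$\ker\iota_\kappa$.

Let $a,b$ be nonadjacent vertices of $C$. The component of
$\iota_{\kappa'}z$ on $C\setminus\{a,b\}$ is
\[
 \pm\kappa'(j)\,\kappa(a)\,\kappa(b)\,(f_a-f_b).
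\]
The values of $f_a-f_b$ on the two arcs differ by the sum of $\omega$
around $C$, so this class is nonzero. However, an element of
$\iota_\kappa\mathcal T_{l-1}$ has zero component there. It could only
come from $C\setminus a$ or $C\setminus b$, and both are connected.
\end{proof}

Every simple three-polytope with at most six facets falls under (i). The
cube with one vertex cut off has seven facets and falls under (ii).

\end{document}
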